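\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\R{\mathbb{R}}
\def\T{\mathcal{T}}\def\p{\partial}\def\wt{\widetilde}
\def\a{\alpha}\def\b{\beta}\def\s{\sigma}\def\e{\epsilon}\def\la{\lambda}
\def\SL{\mathrm{SL}_2(\C)}\def\PSL{\mathrm{PSL}_2(\C)}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\lk}{lk}

\title{Hyperbolic torsion polynomials of non-fibred links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunfield, Friedl and Jackson conjectured that a hyperbolic knot in $S^3$ is fibred if and only if the Alexander polynomial twisted by its holonomy is monic, and Morifuji and Tran extended the conjecture to oriented links. We disprove it for links. For every odd $g\geq 3$ we construct a non-fibred hyperbolic link of genus $g$, with three components, whose polynomial is monic and of maximal degree. The links are built from plumbings of Hopf bands, which leave the formula for the top coefficient unchanged, and a symmetry of the exterior cancels all terms of that formula but one. The case of knots is not settled here.
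\end{abstract}

\maketitle

\section{Introduction}

A basic problem about polynomial invariants of links is to decide how much geometric topology one of them can see. Twisted Alexander polynomials detect fibredness if all representations of the link group are allowed \cite{FV}. It is natural to ask whether a single, canonical representation is enough.
\medskip

For a hyperbolic link there is an obvious candidate. Let $L\subset S^3$ be an oriented hyperbolic link with $s$ components, and lift its holonomy to $\SL$ so that all meridians have trace $2$. The resulting twisted Alexander polynomial is the {\em hyperbolic torsion polynomial} $\T_L(t)$. It satisfies
\begin{equation}\label{eq: genus bound}
\deg \T_L\leq 2(2g(L)+s-2),
\end{equation}
where $g(L)$ is the least genus of a connected Seifert surface. If $L$ is fibred, then equality holds and $\T_L$ is {\em monic}, that is, its top coefficient is $1$ \cite{FK,GKM}.

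Dunfield, Friedl and Jackson conjectured that for knots $\T_L$ determines the genus, and that it is monic only if $L$ is fibred \cite[Conjecture 1.4]{DFJ}. They checked this numerically for all $313{,}209$ hyperbolic knots with at most $15$ crossings. Both assertions were proved for twist knots \cite{Mor} and further two-bridge knots \cite{MT1}, and the first one for libroid knots \cite{AD}. Morifuji and Tran extended the conjecture to oriented hyperbolic links and proved it for an infinite family of two-bridge links \cite{MT2}.
\medskip

This paper concerns the second assertion, the fibring criterion. We show that it is false for links:

\begin{Theorem}\label{Thm: main}
For every odd $g\geq 3$ there is an oriented hyperbolic link $L\subset S^3$, with three components and genus $g$, such that $L$ is not fibred and $\T_L$ is monic of degree $4g+2$.
\end{Theorem}

The degree is the largest allowed by (\ref{eq: genus bound}), so these links pass both fibring tests given by $\T_L$. The ordinary Alexander polynomial, on the other hand, does show that they are not fibred. As far as we know, these are the first counterexamples to the criterion. Monic polynomials of non-fibred knots were known to occur at other points of the character variety (see \cite{KM}). There one can solve for the representation, whereas the holonomy is fixed by the link. Our argument needs three components and does not decide the criterion for knots, see Subsection \ref{subs: fewer components}.
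\medskip

Our use of Hopf plumbing draws on an idea of L\'opez Neumann and van der Veen \cite{LNV}, extended to Murasugi sums in \cite{LNV2}. They showed that plumbing a Hopf band changes the top coefficient of an ADO invariant only by a unit, and used this to carry information from the unknot to every fibred link. A similar invariance holds for our non-fibred surfaces. In our case the top coefficient is the determinant of a sum of five matrices, and Hopf plumbings change the matrices but not the formula. We are then free to use plumbings for two other purposes: to make the link hyperbolic, and to create an unknotted component along which we can twist. A twist preserves the exterior but changes the preferred lift of the holonomy. It reverses the sign of two of the five matrices, which then cancel two others because of a symmetry. The general statement is Theorem \ref{theorem: plumbing}.
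\medskip

Several ingredients are known. The extreme coefficients of a twisted Alexander polynomial are governed by the complement of a Seifert surface \cite{FK2,AD}, and the torsion of that complement can be read from a Heegaard diagram \cite{FJR}. Twisted Alexander polynomials of periodic knots were studied in \cite{HLN}. Twisting along an unknotted component goes back to Whitehead \cite{Wh}.

\subsection{Plan of the paper} The links are constructed in Section \ref{section: surfaces}. In Section \ref{section: torsion} we define $\T_L$ and compute its top coefficient from a Heegaard diagram. Section \ref{section: proof} proves that the links are hyperbolic and establishes the cancellation, and Theorem \ref{Thm: main} is deduced in Subsection \ref{subs: proof of main}. Section \ref{section: remarks} discusses the smallest example and the limits of the method.

\section{Fiber surfaces and their branched covers}\label{section: surfaces}

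\subsection{Plumbing double bands}\label{subs: double bands}
Let $P\subset S^3$ be a Seifert surface and $\delta\subset P$ a properly embedded arc. To {\em plumb a Hopf band} along $\delta$ is to attach, at the ends of $\delta$, a band with one full twist which runs as an arch over $\delta$. The twist may have either sign and the arch may lie on either side of $P$. If $P$ is a fiber surface, so is the result \cite{St1}.

To plumb a {\em double band} along $\delta$ is to plumb two Hopf bands of opposite signs, on the same side, along $\delta$ and a parallel copy of it. The two inner edges of these bands, together with two short arcs of $\p P$, form a new boundary component, which we call the {\em ring}. It clasps the two outer edges with opposite twists. Hence the new boundary link can also be obtained by attaching one untwisted band over $\delta$, taking the boundary, and adding a small circle around that band.

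\subsection{The Borromean fiber and an unknot}\label{subs: Borromean}
Let $D$ be the unit disk in $\R^2\times\{0\}\subset\R^3\subset S^3$, with center $p$. We name points of $\p D$ by compass directions. Let $\bar r$ be the rotation by $\pi$ about the north--south line through $p$.

Plumb a double band on the upper side of $D$ along the diameter from SW to NE, and let $H$ be the band over the diameter itself. Add the image of this double band under $\bar r$, which lies on the lower side. The result is an $\bar r$-invariant fiber surface $B$ with $\chi(B)=-3$, whose boundary is the Borromean rings. Let $\bar K_1$ be the upper ring and $\bar K_2$ the lower one. Let $a\subset B$ be the closed curve formed by the diameter and the core of $H$, and let $b=\bar r(a)$.

We call a surface $P$ {\em admissible} if it is $\bar r$-invariant and is obtained from $B$ by plumbing finitely many Hopf bands, possibly none, whose feet avoid $\bar K_1$, $\bar K_2$ and the north point N. Such a $P$ is a fiber surface. We fix one for the rest of this section.
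\medskip

Choose $q$ in the interior of $D$, close to N and slightly to its west, and put $q'=\bar r(q)$. Let $\bar\a\subset B$ be the arc which goes straight from $p$ to NE, then along the core of $H$ to SW, then straight to $q$. Let $\bar\b=\bar r(\bar\a)$. Apart from $p$, these arcs meet in exactly two points: the point $y$ where $[p,\mathrm{NE}]$ crosses $[\mathrm{SE},q']$, and $\bar r(y)$.

Push the interior of $\bar\a$ slightly off $P$, to the side which is the upper one along $D$, and call the result $\bar\a^+$. Let $\omega$ be a short $\bar r$-invariant arc which leaves $q'$ upwards, goes around $\p P$ near N, and reaches $q$ from below. Then
$$A=\bar\a^+\cup\bar r(\bar\a^+)\cup\omega$$
is an $\bar r$-invariant knot, and it meets $P$ transversally at $p$, $q$ and $q'$.

\begin{lemma}\label{lemma: unknot}
We have:
\begin{enumerate}
\item $A$ is unknotted.
\item $\bar K_1$ is a meridian of $A$, $\lk(a,\bar K_1)=\pm1$ and $\lk(b,\bar K_1)=0$.
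\item The framing of $\bar K_1$ induced by $P$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may forget $P$ and shrink $\omega$. Then $A$ becomes the union of an arc in the upper half-space and its image under $\bar r$. The two straight segments of $\bar\a$ are disjoint, so we can arrange that the height has a single maximum on this arc. Thus $A$ has bridge number one.

The ring $\bar K_1$ consists of two neighboring arches joined at their feet, one of which winds once around the core of $H$. Shrinking it along the strip between the arches turns it into a small circle around that core, without crossing $A$, $a$ or $b$. Each of $A$ and $a$ runs once along $H$, and $b$ does not. This gives (2).

In $H_1(P)$ the ring is the difference of the closed cores of the two Hopf bands. These cores are unlinked and have framings $1$ and $-1$, which gives (3).
\end{proof}

\subsection{The double cover}\label{subs: cover}
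Let $f:S^3\to S^3$ be the double cover branched along the unknot $A$, with covering involution $\s$. Put $L^0=f^{-1}(\p P)$, with the lifted orientation. Let $X$ be the exterior of $L^0$ and $\bar X$ that of $\p P$. We use the same letter for a Seifert surface and for its intersection with the exterior. Set
$$\Sigma=f^{-1}(P),\qquad \a=f^{-1}(\bar\a),\qquad \b=f^{-1}(\bar\b),\qquad \{x_0\}=f^{-1}(p).$$
Then $\a$ and $\b$ are simple closed curves on $\Sigma$ which meet transversally in five points. Let $\pi=\pi_1(X,x_0)$ and let $\phi:\pi\to\Z$ be the linking number with $L^0$.

Near $p$ there are coordinates $(W,z)\in\C\times\R$ in which $A=\{W=0\}$ and $\bar r(W,z)=(\overline W,-z)$. With $W=w^2$, the lifts of $\bar r$ are $(w,z)\mapsto(\pm\overline w,-z)$. Hence a lift $r$ and $\s$ generate a Klein four-group. This group preserves $L^0$ and the orientation of $S^3$, and it fixes $x_0$. If $x_1$ is a preimage of $y$, then
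$$\a\cap\b=\{x_0,\ x_1,\ \s x_1,\ rx_1,\ \s rx_1\}.$$

\begin{lemma}\label{lemma: diagram}
The link $L^0$ has a connected Seifert surface $F$ with $\chi(F)=2\chi(P)-1$ such that $X$ cut along $F$ is
\begin{equation}\label{eq: diagram}
M=(\Sigma\times[-1,1])\cup(\text{2-handles along }\a\times\{1\}\text{ and }\b\times\{-1\}).
\end{equation}
\end{lemma}

\begin{proof}
Take a neighborhood $P\times[-1,1]$ of $P$ in $\bar X$ such that $A$ meets $P\times[0,1]$ in $\bar\a^+$ and a vertical arc over $q'$, and meets $P\times[-1,0]$ in their images under $\bar r$. The rest of $\bar X$ is a product, because $P$ is a fiber. It meets $A$ in one arc parallel to a meridional arc of $\p\bar X$, and this arc may be taken vertical. Put $F=f^{-1}(P\times\{1\})$, a double cover of $P$ with one branch point. Then $X$ cut along $F$ is $f^{-1}(P\times[-1,1])$ with a collar attached.

The disk between $\bar\a$ and $\bar\a^+$ lifts to a disk bounded by $\a$. Removing a neighborhood of the former disk from $P\times[0,1]$ leaves a product with one vertical arc of $A$. So $f^{-1}(P\times[0,1])$ is $\Sigma\times[0,1]$ with a 2-handle along $\a$. The lower half is treated in the same way.
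\end{proof}

We write $R_+$ and $R_-$ for the top and bottom copies of $F$ in $\p M$. Orient $\a$ and $\b$. For $x\in\a\cap\b$, let $\e_x=\pm1$ be the sign of the intersection. Let $g_x\in\pi$ be the loop which follows $\a$ from $x_0$ to $x$ and returns along $\b$. It is well defined because $\a$ and $\b$ bound disks in $M$, and $g_{x_0}=1$. Put
\begin{equation}\label{eq: u}
u=\sum_{x\in\a\cap\b}\e_xg_x\in\Z[\pi].
\end{equation}
The involution $\s$ preserves the orientation of $\Sigma$ and reverses both $\a$ and $\b$. The involution $r$ reverses the orientation of $\Sigma$ and exchanges $\a$ and $\b$. Therefore
\begin{equation}\label{eq: symmetry}
\e_{\s x}=\e_{rx}=\e_x,\qquad g_{\s x}=\s_*(g_x),\qquad g_{rx}=r_*(g_x)^{-1}.
\end{equation}
Note that (\ref{eq: u}) and (\ref{eq: symmetry}) do not involve the Hopf bands plumbed to $B$.

\subsection{The link $L(P)$}\label{subs: twist}
Put $K_i=f^{-1}(\bar K_i)$ for $i=1,2$. By Lemma \ref{lemma: unknot}, $K_1$ is an unknot, and the boundary curve $\la$ of $F$ next to it is its longitude, since it bounds the preimage of a meridian disk of $A$. Perform one full twist on the other components of $L^0$ along a disk bounded by $K_1$. We call the resulting link $L(P)$.

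The twist identifies the exterior of $L(P)$ with $X$. The meridian $\mu_1$ of $K_1$ is replaced by $\mu_1\la^{\pm1}$, and the other meridians are unchanged. As $\phi(\la)=0$, we can orient $L(P)$ so that its linking number homomorphism is again $\phi$. Then $F$ is a Seifert surface for $L(P)$ as well.

Define $\eta:\pi\to\{\pm1\}$ by $\eta(\gamma)=(-1)^{\lk(f(\gamma),\bar K_1)}$. It equals $-1$ on $\mu_1$, and $1$ on $\la$ and on the other meridians of $L^0$. The loops $g_{x_1}$ and $g_{\s x_1}$ project to a loop homotopic in $B$ to $b^{\pm1}$, while $g_{rx_1}$ and $g_{\s rx_1}$ project to one homotopic to $a^{\pm1}$. By Lemma \ref{lemma: unknot},
\begin{equation}\label{eq: eta}
\eta(g_{x_1})=\eta(g_{\s x_1})=1,\qquad \eta(g_{rx_1})=\eta(g_{\s rx_1})=-1.
\end{equation}

\section{Hyperbolic torsion polynomials}\label{section: torsion}

\subsection{Definition}
Let $L$ be an oriented link with group $\pi$ and linking number homomorphism $\phi$, and let $\rho:\pi\to\SL$ be a representation. Take a presentation of $\pi$ of deficiency one, with a generator $\mu$ such that $\phi(\mu)=1$. Delete the column of $\mu$ from the matrix of Fox derivatives and apply $\gamma\mapsto t^{\phi(\gamma)}\rho(\gamma)$ to the entries. If $J(t)$ is the resulting square matrix, the twisted Alexander polynomial is
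$$\Delta_{L,\rho}(t)=\frac{\det J(t)}{\det(t\rho(\mu)-1)},$$
see \cite{Wa,DFJ}. It is well defined up to a power of $t$, with no ambiguity of sign. The degree of a Laurent polynomial is the difference between its extreme exponents. For a quotient, degrees are subtracted and top coefficients are divided. For the trivial one-dimensional representation, $\det J(t)$ is the Alexander polynomial $\Delta_L(t)$ up to $\pm t^k$.

If $L$ is hyperbolic, its holonomy $\pi\to\PSL$ lifts to $\SL$ \cite{Cu}. Two lifts differ by a homomorphism $\pi\to\{\pm1\}$. The meridians are parabolic and form a basis of the first homology, so exactly one lift $\rho_L$ gives all of them trace $2$. By definition $\T_L=\Delta_{L,\rho_L}$.

\subsection{The top coefficient}

\begin{proposition}\label{prop: top coefficient}
Let $F$ be a connected Seifert surface for a link $L$. Suppose that the exterior cut along $F$ has the form (\ref{eq: diagram}) for two transverse curves $\a,\b$ through the base point, and define $u$ by (\ref{eq: u}).
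\begin{enumerate}
\item If $\rho:\pi\to\SL$ satisfies $\det\rho(u)\neq0$, then $\Delta_{L,\rho}$ has degree $-2\chi(F)$ and top coefficient $\det\rho(u)$.
\item If $e=\sum_x\e_x\neq 0$, then $\Delta_L$ has degree $1-\chi(F)$ and top coefficient $\pm e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar u=\sum\e_xg_x^{-1}$. The matrix $\rho(\bar u)$ is the adjugate of $\rho(u)$ and has the same determinant. So the statement is symmetric in $\a$ and $\b$, and we may assume that a positive meridian crosses $M$ from $R_-$ to $R_+$.

Put $m=1-\chi(F)$. The manifold $M$ is obtained from $R_-\times I$ by attaching a 1-handle with belt circle $\b$ and a 2-handle along $\a$. Thus $\pi_1(M)=\langle c_1,\dots,c_m,z\mid w\rangle$, where the $c_i$ freely generate $\pi_1(R_-)$ and $z$ runs over the 1-handle. The occurrences of $z^{\pm1}$ in $w$ correspond to the points of $\a\cap\b$. Hence $\p w/\p z$ equals $\pm u$ up to multiplication by group elements on both sides. Gluing $R_+$ to $R_-$ gives
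$$\pi=\langle c_1,\dots,c_m,z,\mu\mid \mu c_1\mu^{-1}w_1^{-1},\dots,\mu c_m\mu^{-1}w_m^{-1},\ w\rangle,$$
where the $w_i$ are words in $c_1,\dots,c_m,z$ representing generators of $\pi_1(R_+)$. Here $\phi(\mu)=1$, and $\phi$ vanishes on the other generators. So
$$J(t)=\begin{pmatrix} t\rho(\mu)\delta_{ij}-\rho(\p w_i/\p c_j) & -\rho(\p w_i/\p z)\\ \rho(\p w/\p c_j)&\rho(\p w/\p z)\end{pmatrix}.$$
Its determinant is a polynomial in $t$ with exponents at most $2m$. The coefficient of $t^{2m}$ is $\det\rho(\p w/\p z)=\det\rho(u)$.

A vector in the kernel of $J(0)$ is a crossed homomorphism $\pi_1(M)\to\C^2$ which vanishes on $\pi_1(R_+)$, that is, an element of $H^1(M,R_+;\C^2_\rho)$. Reading the handles from the top, the pair $(M,R_+)$ has one 1-cell and one 2-cell, and the coboundary is $\rho(\bar u)$ up to invertible factors. This matrix is invertible, so $\det J(0)\neq0$. Thus $\det J(t)$ has degree $2m$. The denominator of $\Delta_{L,\rho}$ is monic of degree $2$, which proves (1). The same computation with the trivial one-dimensional representation proves (2).
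\end{proof}

\section{Proof of main theorems}\label{section: proof}

We keep the notation of Section \ref{section: surfaces}. In Subsection \ref{subs: annuli} we show that all essential annuli of $M$ lie in a product region on which $f$ is unbranched. This allows us to lift hyperbolicity from $\bar X$ to $X$ in Subsection \ref{subs: hyperbolicity}. We evaluate $u$ in the holonomy in Subsection \ref{subs: cancellation} and conclude in Subsection \ref{subs: proof of main}.

\subsection{Annuli in the complement of the surface}\label{subs: annuli}
Let $\bar N\subset P$ be a regular neighborhood of $\bar\a\cup\bar\b$. It has Euler characteristic $-1$ and carries the classes of $a$ and $b$, whose intersection number is $\pm1$. So it is a one-holed torus. The closure $\bar Q$ of its complement is connected, contains $\p P$ and is $\pi_1$-injective in $P$.

The surface $N=f^{-1}(\bar N)$ is a regular neighborhood of $\a\cup\b$, and $Q=f^{-1}(\bar Q)$ is an unbranched cover of $\bar Q$. We have
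$$M=G\cup(Q\times[-1,1]),$$
where $G$ is the union of $N\times[-1,1]$ and the two 2-handles. In the universal cover of $M$ or of one of these pieces, a {\em positive wall} is a component of the preimage of $R_+$, a {\em negative wall} is one of the preimage of $R_-$, and a {\em strip} is one of the preimage of $\p N\times[-1,1]$. Each strip joins a positive wall to a negative one.

\begin{lemma}\label{lemma: G}
The group $\pi_1(G)$ is free, and $R_\pm\cap G$ and $\p N$ are $\pi_1$-injective in $G$. Two distinct walls of $\wt G$ are joined by at most one strip. If a nontrivial element of $\pi_1(G)$ preserves both, then they are joined by a strip.
\end{lemma}

\begin{proof}
We use immersions of graphs as in \cite{St2}. The manifold $G$ retracts to two disks, bounded by $\a$ and $\b$, which meet in five points. So it is homotopy equivalent to the graph $\Theta$ with vertices $v_\a,v_\b$ and an edge $e_x$ from $v_\a$ to $v_\b$ for each $x\in\a\cap\b$. The five points cut $\a$ into {\em $\a$-arcs} and $\b$ into {\em $\b$-arcs}.

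The surface $R_+\cap G$ is $N$ compressed along $\a$. It retracts to a graph $\Gamma_+$ with one vertex for each side of $\a$ and one edge for each $\b$-arc. The inclusion into $G$ sends both vertices to $v_\a$, and the $\b$-arc from $x$ to $x'$ to the path $e_xe_{x'}^{-1}$. Subdivide each edge at its midpoint. Then $\Gamma_+\to\Theta$ is an immersion, since $x\neq x'$ and exactly one $\b$-arc ends at a given point from a given side of $\a$. Hence it is $\pi_1$-injective, and each positive wall corresponds to a subtree of $\wt\Theta$. The same holds for negative walls with $\a$ and $\b$ exchanged.

At most one $\b$-arc has a given pair of endpoints. So a pair of edges at a lift of $v_\b$ lies in the tree of at most one positive wall. In particular, distinct walls of the same sign have no line in common.

Suppose that a line lies in the trees of a positive and a negative wall. Its turns at lifts of $v_\b$ determine $\b$-arcs, and its turns at lifts of $v_\a$ determine $\a$-arcs. These form a path in $\a\cup\b$ which changes curve at every intersection point. Since the line lifts to $\Gamma_+$, the $\b$-arcs before and after each $\a$-arc meet it from the same side. The same holds with $\a$ and $\b$ exchanged. So the path always turns left or always turns right, which means that it follows a component of $\p N$. Conversely, each component of $\p N$ gives such a path, and its image in $\Theta$ is reduced. It follows that $\p N$ is $\pi_1$-injective, and that the lines common to the two trees correspond bijectively to the strips joining the two walls.

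A positive tree has valence two at lifts of $v_\b$, and a negative tree has valence two at lifts of $v_\a$. So their intersection contains at most one line. Finally, if a nontrivial element preserves two walls, its axis lies in both trees. The lemma follows.
\end{proof}

\begin{lemma}\label{lemma: M}
The group $\pi_1(M)$ is free and $R_\pm$ are $\pi_1$-injective in $M$. Suppose that a nontrivial $\gamma\in\pi_1(M)$ preserves two distinct walls of $\wt M$. Then they have opposite signs, and they contain the top and the bottom of a $\gamma$-invariant component of the preimage of $Q\times[-1,1]$.
\end{lemma}

\begin{proof}
Every component of $Q$ meets $\p\Sigma$, so $M$ is obtained from $G$ by attaching 1-handles and $\pi_1(M)$ is free. The strips cut $\wt M$ into copies of $\wt G$ and product pieces, arranged along a tree. A wall of $\wt M$ is a union of walls of the pieces, and it contains at most one of the two boundary lines of each strip. So it meets each piece in at most one wall, and the pieces it meets form a subtree. In particular it is simply connected, which gives the injectivity.

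Consider the subtrees of the two given walls. If they were disjoint, $\gamma$ would fix the shortest path between them. In the first piece of this path, $\gamma$ would preserve a wall and a strip disjoint from it, hence three walls. This is impossible in a product piece, which has only two. It is impossible in $\wt G$ by Lemma \ref{lemma: G}, since two of the three would have the same sign.

So the subtrees intersect. By Lemma \ref{lemma: G}, a copy of $\wt G$ has valence at most one in the intersection. The intersection is not a single copy of $\wt G$, because $\gamma$ would preserve two walls of that copy and they would be joined by a strip. Hence it contains exactly one product piece. This piece is $\gamma$-invariant, and its two walls lie in the given ones.
\end{proof}

\subsection{Hyperbolicity}\label{subs: hyperbolicity}
By (\ref{eq: symmetry}), the four points of $\a\cap\b$ other than $x_0$ have the same sign. Therefore
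\begin{equation}\label{eq: three or five}
\Big|\sum_x\e_x\Big|\in\{3,5\}.
\end{equation}

\begin{proposition}\label{prop: hyperbolic}
If $\p P$ is a hyperbolic link, then $X$ is hyperbolic.
\end{proposition}

\begin{proof}
By (\ref{eq: three or five}) and Proposition \ref{prop: top coefficient} we have $\Delta_{L^0}\neq0$. So $L^0$ is not split and $X$ is irreducible. It has at least three boundary tori. By Thurston's hyperbolization theorem \cite{Th}, it suffices to show that every subgroup $Z\cong\Z^2$ of $\pi$ is peripheral.

Let $\pi$ act on the Bass--Serre tree dual to $F$, whose vertices are the copies of $\wt M$ in $\wt X$. Vertex stabilizers are free, so $Z$ fixes no vertex. Hence it acts by translations on a line $\ell$. Choose $\gamma\in Z\setminus\{1\}$ fixing $\ell$ pointwise, and $\gamma'\in Z$ translating it nontrivially. By Lemma \ref{lemma: M}, the line enters and leaves each copy of $\wt M$ through walls of opposite signs, so $\phi(\gamma')\neq0$. By the same lemma, $\gamma$ is represented by a loop in $Q$.

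The map $f_*:\pi\to\pi_1(\bar X)$ preserves total linking numbers and is injective on the group of each component of $Q$. So $f_*\gamma$ is nontrivial with linking number zero, while $f_*\gamma'$ has nonzero linking number. They generate a copy of $\Z^2$, which is peripheral because $\bar X$ is hyperbolic. Thus $f_*\gamma$ is conjugate to a power of a boundary curve of $P$. The conjugating element can be taken in $\pi_1(P)$, after multiplying it by a power of the meridian which commutes with that curve. Give $P$ a hyperbolic metric in which $\p\bar Q$ is geodesic. The geodesic representative of a loop in $\bar Q$ is the same in $\bar Q$ as in $P$, so the loop $f(\gamma)$ is homotopic into $\p P$ within $\bar Q$. Lifting the homotopy, $\gamma$ is homotopic into $\p\Sigma$ within $Q$.

Consequently $\gamma$ is a power of $\nu$ for some peripheral subgroup $\langle\mu,\nu\rangle$, where $\mu$ is a meridian and $\nu$ is a boundary curve of $F$. The corresponding boundary plane of $\wt X$ determines a line in the tree, which $\nu$ fixes pointwise and $\mu$ translates by one step. By Lemma \ref{lemma: M}, the subtree fixed by $\gamma$ has valence at most two, so this line is $\ell$.

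Given $\zeta\in Z$, choose $k$ so that $\zeta\mu^{-k}$ fixes $\ell$ pointwise. This element commutes with $\gamma$ and lies in an edge stabilizer, which is a free group containing $\nu$. The simple curve $\nu$ is not a proper power in that group, so $\zeta\mu^{-k}$ is a power of $\nu$. Hence $Z\subset\langle\mu,\nu\rangle$.
\end{proof}

\subsection{The cancellation}\label{subs: cancellation}
Assume that $X$ is hyperbolic. We compare the lifts $\rho_0=\rho_{L^0}$ and $\rho=\rho_{L(P)}$ of its holonomy.

\begin{lemma}\label{lemma: quaternions}
There are $S,R\in\SL$ with $S^2=R^2=-1$ and $SR=-RS$ such that
$$\rho_0(\s_*\gamma)=S\rho_0(\gamma)S^{-1},\qquad \rho_0(r_*\gamma)=R\rho_0(\gamma)R^{-1}\qquad\text{for all }\gamma\in\pi.$$
\end{lemma}

\begin{proof}
The four elements $g_x$ with $x\neq x_0$ freely generate $\pi_1(G)$, which injects into $\pi$. So by (\ref{eq: symmetry}) the Klein four-group $\langle\s,r\rangle$ acts faithfully on $\pi$. By Mostow--Prasad rigidity, each of these automorphisms is conjugation by a unique isometry of hyperbolic space. These isometries preserve orientation because $\s$ and $r$ do. They form a Klein four-group in $\PSL$, and the preimage of such a group in $\SL$ is a quaternion group. This gives $S$ and $R$ for which the formulas hold up to sign.

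The two sides of each formula are lifts of the same representation to $\PSL$. Both give trace $2$ to every meridian of $L^0$, since $\s$ and $r$ preserve $L^0$. So they are equal.
\end{proof}

The first assertion of the next lemma is analogous to Calegari's theorem on the longitude of a knot \cite{Ca}. In our setting it follows from the symmetry.

\begin{lemma}\label{lemma: lift}
We have $\tr\rho_0(\la)=-2$ and $\rho=\eta\cdot\rho_0$.
\end{lemma}

\begin{proof}
The involution $\s$ acts on the circle $\la$ by a half turn. Choose a path $\theta$ from $x_0$ to $\la$. Let $\gamma$ be the loop which follows $\theta$, goes half way around $\la$ and returns along $\s(\theta)$. Then $\gamma\cdot\s_*\gamma$ is $\la$, based by $\theta$. For $U=\rho_0(\gamma)S$, Lemma \ref{lemma: quaternions} gives $U^2=-\rho_0(\la)$. If $\tr\rho_0(\la)=2$, then $\tr U=0$, so $U^2=-1$ and $\rho_0(\la)=1$. This contradicts faithfulness. As $\rho_0(\la)$ is parabolic, its trace is $-2$.

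The commuting parabolics $\rho_0(\mu_1)$ and $\rho_0(\la)$ have traces $2$ and $-2$, so $\rho_0(\mu_1\la^{\pm1})$ has trace $-2$. The character $\eta$ is $-1$ on this meridian of $L(P)$ and $1$ on the others. Hence $\eta\cdot\rho_0$ gives trace $2$ to all meridians of $L(P)$.
\end{proof}

\begin{proposition}\label{prop: cancellation}
The matrix $\rho(u)$ is plus or minus the identity.
\end{proposition}

\begin{proof}
The matrices $1,S,R,SR$ form a basis of the algebra of $2\times2$ matrices, and the last three have trace zero. Inverting an element of $\SL$ changes the signs of its last three coordinates. By (\ref{eq: symmetry}) and Lemma \ref{lemma: quaternions}, there are $z_0,\dots,z_3\in\C$ with
\begin{align*}
\rho_0(g_{x_1})&=z_0+z_1S+z_2R+z_3SR, & \rho_0(g_{rx_1})&=z_0+z_1S-z_2R+z_3SR,\\
\rho_0(g_{\s x_1})&=z_0+z_1S-z_2R-z_3SR, & \rho_0(g_{\s rx_1})&=z_0+z_1S+z_2R-z_3SR.
\end{align*}
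The two matrices on the left add up to $2z_0+2z_1S$, and so do the two on the right. By Lemma \ref{lemma: lift} and (\ref{eq: eta}), passing from $\rho_0$ to $\rho$ keeps the left ones and negates the right ones. All four appear in $u$ with the same sign, so they cancel in $\rho(u)$. Only the term $\e_{x_0}\cdot 1$ remains.
\end{proof}

\subsection{Proof of main theorems}\label{subs: proof of main}

\begin{theorem}\label{theorem: plumbing}
Let $P$ be an admissible plumbing of Hopf bands on the Borromean fiber, and suppose that $\p P$ is hyperbolic. Then $L=L(P)$ is hyperbolic and not fibred. The polynomial $\T_L$ is monic, and its degree is $2-4\chi(P)$, which is the largest allowed by (\ref{eq: genus bound}).
\end{theorem}

\begin{proof}
The link is hyperbolic by Proposition \ref{prop: hyperbolic}. By Proposition \ref{prop: top coefficient}(2) and (\ref{eq: three or five}), the top coefficient of $\Delta_L$ has absolute value $3$ or $5$, so $L$ is not fibred. Moreover $\deg\Delta_L=1-\chi(F)$, so $F$ has minimal genus and the right side of (\ref{eq: genus bound}) is $-2\chi(F)$.

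By Proposition \ref{prop: cancellation} we have $\det\rho_L(u)=1$. Proposition \ref{prop: top coefficient}(1) then shows that $\T_L$ has top coefficient $1$ and degree $-2\chi(F)$. This equals $2-4\chi(P)$ by Lemma \ref{lemma: diagram}.
\end{proof}

To apply this we use the following theorem of Adams \cite{Ad}. Take a reduced alternating diagram of a prime knot which is not a $(2,k)$-torus knot, and encircle some of its twist regions by unknotted circles. If no two of the circles meet the same pair of regions of the diagram, then the resulting link is hyperbolic.

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Write $g=2n+1$ with $n\geq1$. Plumb to $B$ a chain of $n-1$ Hopf bands of alternating signs. The first is plumbed along a short chord of $D$ which cuts off the two feet near NE, and each of the others along a cocore of the previous one. Add the image of this chain under $\bar r$. The result is an admissible surface $P_n$ with $\chi(P_n)=-2n-1$.

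By Subsection \ref{subs: double bands}, $\p P_n=\bar K_0\cup\bar K_1\cup\bar K_2$, where $\bar K_0$ bounds a linear plumbing of $2n$ annuli and so is a knot. The numbers of full twists in these annuli are
$$k_1,\dots,k_{n-1},0,0,k_{n-1},\dots,k_1,$$
with $k_i=\pm1$ alternating, and $\bar K_1,\bar K_2$ encircle the two middle ones. Twisting along $\bar K_1$ and $\bar K_2$ does not change the exterior. We use it to replace both zeros by $-2k_{n-1}$, or by $2$ if $n=1$. Up to mirror image, $\bar K_0$ becomes the two-bridge knot with Conway notation $C(2,\dots,2,4,-4,-2,\dots,-2)$.

The identity
$$c-\frac1d=(c-1)+\cfrac{1}{1+\cfrac{1}{d-1}}$$
is realized by a standard isotopy of tangles (see \cite{KL}), which uses one crossing from each of two adjacent twist regions and moves the rest rigidly. It turns our diagram into the alternating diagram $C(2,\dots,2,3,1,3,2,\dots,2)$, with $\bar K_1$ and $\bar K_2$ around the two twist regions of three crossings. By Adams' theorem, $\p P_n$ is hyperbolic. So Theorem \ref{theorem: plumbing} applies to $L=L(P_n)$.

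The knot $A$ meets $P_n$ in three points, and it has linking number $\pm1$ with each of $\bar K_1$ and $\bar K_2$. Hence $\lk(A,\bar K_0)$ is odd too, and $L$ has three components. Its minimal genus surface $F$ has $\chi(F)=-4n-3$. Therefore $g(L)=2n+1=g$ and $\deg\T_L=8n+6=4g+2$.
\end{proof}

\section{Examples and remarks}\label{section: remarks}

\subsection{The smallest example}
The link $L(B)$ is obtained by lifting the Borromean rings to the double cover branched along $A$ and twisting once along the lift of one ring. It has genus $3$. Its Alexander polynomial has degree $8$ and is not monic, while its hyperbolic torsion polynomial has degree $14$ and is monic. These values come from the proofs above; we have not computed the polynomials numerically.

\subsection{Other lifts}
The failure is not repaired by asking the meridians to have trace $-2$. That lift is $(-1)^{\phi}\rho_L$, and it agrees with $\rho_L$ on $u$ because $\phi(g_x)=0$ for all $x$. So it also gives a monic polynomial of maximal degree.

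\subsection{Fewer components}\label{subs: fewer components}
The cancellation uses a character $\eta:\pi\to\{\pm1\}$ which takes different values on $g_{x_1}$ and $r_*(g_{x_1})$. Both classes lie in the kernel of $\phi$ on $H_1(X)$. For a link with one or two components this kernel has rank at most one, so $r$ acts trivially on it modulo $2$ and no such character exists. Three is therefore the least number of components for which this argument can work. It neither proves nor disproves the fibring criterion for knots or for two-component links.

\begin{thebibliography}{99}

\bibitem{Ad} C. Adams, \emph{Augmented alternating link complements are hyperbolic}, Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser. 112, 1986, 115--130.

\bibitem{AD} I. Agol and N. Dunfield, \emph{Certifying the Thurston norm via $\mathrm{SL}(2,\C)$-twisted homology}, arXiv:1501.02136.

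\bibitem{Ca} D. Calegari, \emph{Real places and torus bundles}, Geom. Dedicata \textbf{118} (2006).

\bibitem{Cu} M. Culler, \emph{Lifting representations to covering groups}, Adv. Math. \textbf{59} (1986).

\bibitem{DFJ} N. Dunfield, S. Friedl and N. Jackson, \emph{Twisted Alexander polynomials of hyperbolic knots}, Exp. Math. \textbf{21} (2012), arXiv:1108.3045.

\bibitem{FJR} S. Friedl, A. Juh\'asz and J. Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011).

\bibitem{FK} S. Friedl and T. Kim, \emph{The Thurston norm, fibered manifolds and twisted Alexander polynomials}, Topology \textbf{45} (2006).

\bibitem{FK2} S. Friedl and T. Kim, \emph{Taut sutured manifolds and twisted homology}, Math. Res. Lett. \textbf{20} (2013).

\bibitem{FV} S. Friedl and S. Vidussi, \emph{Twisted Alexander polynomials detect fibered 3-manifolds}, Ann. of Math. \textbf{173} (2011).

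\bibitem{GKM} H. Goda, T. Kitano and T. Morifuji, \emph{Reidemeister torsion, twisted Alexander polynomial and fibered knots}, Comment. Math. Helv. \textbf{80} (2005).

\bibitem{HLN} J. Hillman, C. Livingston and S. Naik, \emph{Twisted Alexander polynomials of periodic knots}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem{KL} L. Kauffman and S. Lambropoulou, \emph{On the classification of rational tangles}, Adv. in Appl. Math. \textbf{33} (2004).

\bibitem{KM} T. Kim and T. Morifuji, \emph{Twisted Alexander polynomials and character varieties of 2-bridge knot groups}, Internat. J. Math. \textbf{23} (2012).

\bibitem{LNV} D. L\'opez Neumann and R. van der Veen, \emph{Non-semisimple $\mathfrak{sl}_2$ quantum invariants of fibred links}, arXiv:2407.15561.

\bibitem{LNV2} D. L\'opez Neumann and R. van der Veen, \emph{Top coefficients of ADO invariants are Murasugi-sum multiplicative}, arXiv:2610.08638.

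\bibitem{Mor} T. Morifuji, \emph{On a conjecture of Dunfield, Friedl and Jackson}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 921--924.

\bibitem{MT1} T. Morifuji and A. Tran, \emph{Twisted Alexander polynomials of 2-bridge knots for parabolic representations}, arXiv:1301.1101.

\bibitem{MT2} T. Morifuji and A. Tran, \emph{Twisted Alexander polynomials of hyperbolic links}, arXiv:1606.06360.

\bibitem{St1} J. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. \textbf{32}, Part 2 (1978), 55--60.

\bibitem{St2} J. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983).

\bibitem{Th} W. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982).

\bibitem{Wa} M. Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology \textbf{33} (1994).

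\bibitem{Wh} J. H. C. Whitehead, \emph{On doubled knots}, J. London Math. Soc. \textbf{12} (1937).

\end{thebibliography}

\end{document}
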